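\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand\as{\alpha_{\mathrm S}}
\newcommand\f[2]{\frac{#1}{#2}}
\newcommand\Em{E_{\max}}
\newcommand\nn{\nonumber}
\newcommand\spa[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Isolated diphoton production at hadron colliders:\\[0.2cm]
soft-quark resummation beyond leading power\\[0.3cm]
at next-to-leading logarithmic accuracy}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\large\bf Abstract}\end{center}
\begin{quote}
The transverse-momentum ($q_T$) spectrum of isolated photon pairs has been resummed to N$^3$LL$'$ accuracy at leading power in $q_T/M$, where $M$ is the mass of the pair. A large part of the cross section at small $q_T$ lies outside this approximation. Soft-quark emission in the $qg$ channel gives a correction linear in $q_T/M$, which has so far been included only at fixed order. We derive a factorization formula for this contribution, show that it is free of endpoint divergences after azimuthal integration, and resum it at next-to-leading logarithmic accuracy. The result holds for smooth-cone and hybrid isolation with a narrow cone, for $q_T$ up to the order of the isolation energy, and also resums the logarithms of the isolation parameters. It is explicit and can be added to any leading-power calculation. The resummed contribution to $d\sigma/dq_T$ vanishes at $q_T=0$, where the fixed-order one diverges, and it has no step at the isolation energy.
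\end{quote}

\section{Introduction}

Photon pairs are among the most precisely measured final states at the LHC. They test perturbative QCD, and they are the irreducible background to Higgs boson decays and to searches for new resonances.

The cross section is known at next-to-leading order \cite{diphox}, at next-to-next-to-leading order (NNLO) \cite{nnlo} and, since this year, at N$^3$LO \cite{n3lo}. NNLO results are also available for pairs with non-zero transverse momentum $q_T$ \cite{aaj} and for fixed-cone isolation \cite{fixedcone}.

Most pairs have $q_T$ much smaller than their invariant mass $M$, and logarithms of $q_T/M$ must then be resummed \cite{css}. After earlier work at lower accuracy \cite{resbos}, Cieri, Coradeschi and de Florian reached next-to-next-to-leading logarithmic (NNLL) accuracy \cite{ccf}. Their result was extended to N$^3$LL in Ref.~\cite{bn} and to N$^3$LL$'$ in Ref.~\cite{neumann}.

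These calculations resum the leading power in $q_T/M$ and leave the rest in a fixed-order `finite' component. For diphotons this component is not small. It is about half of the cross section at the peak in Ref.~\cite{ccf}, and 50--75\% throughout the resummation region in Ref.~\cite{neumann}, where its resummation is pointed out as desirable but difficult. The reason is that isolated photons have power corrections that are linear in $q_T$ \cite{et,bn,cnv}. Those due to the recoil of the photons can be absorbed in the leading-power formula \cite{recoil,bn}. Those due to a soft quark in the $qg$ channel cannot, and they are enhanced by the gluon luminosity. At fixed order they give a contribution to $d\sigma/dq_T$ that does not vanish as $q_T\to0$, so that the matching is cut off by hand \cite{bn}. With fixed-cone or hybrid isolation they also produce a step at the isolation energy \cite{diphox,gghw}, which leading-power resummation does not remove \cite{neumann}.

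In this paper we resum the soft-quark contribution to all orders, at next-to-leading logarithmic (NLL) accuracy. The result is Eq.~(\ref{main}). To our knowledge no all-order result for this contribution is available, even at leading logarithmic accuracy.

We use the soft-collinear effective theory \cite{scet}. The separation of a soft-quark amplitude into hard, radiative jet and soft functions comes from radiative $B$ decays and quark-induced Higgs amplitudes \cite{jgamma,jg}, and we take the jet functions from that literature. The same idea has been applied to event shapes and to threshold production \cite{nlp}. Tree-level soft-quark emission in prompt-photon production was analysed in Ref.~\cite{vb}. Our treatment of small angles follows the ideas of Refs.~\cite{bfx,csw}. The new elements are the factorization formula for the $q_T$ spectrum, the absence of endpoint divergences in it, and its NLL solution. As usual in such derivations, we assume that the identified momentum regions are complete and that the parton densities factorize. The results are analytic, and no numerical study is presented.

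In Sect.~\ref{sec:theory} we derive the factorization formula and solve the evolution equations. In Sect.~\ref{sec:results} we give the resummed spectrum, check it in three ways and discuss its properties. Section~\ref{sec:summary} contains our summary.

\section{Transverse-momentum resummation of soft-quark emission}
\label{sec:theory}

We study the process
\begin{equation}
h_1+h_2\to\gamma(p_3)+\gamma(p_4)+X
\end{equation}
at squared centre-of-mass energy $s_h$. The pair has rapidity $Y$, and $\theta$ is the polar angle of $p_3$ in the Collins--Soper frame. The azimuth of ${\bf q}_T$ with respect to the photons is always integrated over. At $q_T=0$ the incoming partons have momenta $p_1,p_2$ and momentum fractions $x_{1,2}=Me^{\pm Y}/\sqrt{s_h}$. We use positive invariants $s_{ij}=2p_i\cdot p_j$. With $\cos\theta=\tanh y_*$ and $p_T=M/(2\cosh y_*)$ they are
\begin{equation}
s=M^2,\qquad t=s_{13}=s_{24}=Mp_Te^{-y_*},\qquad u=s_{23}=s_{14}=Mp_Te^{y_*}.
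\end{equation}
The photons are central, $y_*={\cal O}(1)$.

A photon is isolated if, for every $r\le R$, the hadronic transverse energy within a distance $r$ in rapidity and azimuth does not exceed $E(r)$. The function $E(r)$ is non-decreasing, behaves as $r^{2n}$ at small $r$, and reaches $\Em$ at $r=R$. We set $E(r)=\infty$ for $r>R$. This covers the smooth cone, $E(r)\simeq\Em(r/R)^{2n}$, and hybrid isolation, which is a small smooth cone inside a fixed one \cite{iso}. We work in the region
\begin{equation}
\label{region}
\Lambda_{\rm QCD}\ll q_T\lesssim\Em\ll M,\qquad \lambda\equiv q_T/M\ll R,
\end{equation}
and neglect corrections of relative order $R^2$. The exponent $n$ and the ratio of the two radii of a hybrid cone are of order one. The logarithms of $\lambda$, $R$ and $q_T/\Em$ may all be large.

We split the spectrum into three components,
\begin{equation}
\label{split}
d\sigma=d\sigma^{\rm(res.)}+d\sigma^{\rm(s.q.)}+d\sigma^{\rm(fin.)} .
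\end{equation}
The first is the usual resummed component, including recoil, at any logarithmic accuracy. The second is the ${\cal O}(\lambda)$ contribution of final states whose soft radiation has net quark number $\pm1$. At ${\cal O}(\as)$ it is the only linear term besides recoil and ${\cal O}(R^2)$ effects \cite{et,bn}. In terms of the impact parameter $b$ we write
\begin{align}
\label{bspace}
\f{d\sigma^{\rm(s.q.)}}{dM^2\,dY\,d\cos\theta\,dq_T^2}
&=\f1{s_h}\sum_{a=q,\bar q}\sigma^{(0)}_a\int_0^\infty db\,\f b2\,J_0(bq_T)\,W(b)\nn\\
&\quad\times\big[f_{g/h_1}(x_1,\mu_b)f_{a/h_2}(x_2,\mu_b)+(g\leftrightarrow a)\big],
\end{align}
where $\mu_b=b_0/b$, $b_0=2e^{-\gamma_E}$ and $\sigma_a^{(0)}=\pi\alpha^2e_a^4/(2N_cM^2)$. In this normalization the Born $q\bar q$ cross section is $\sigma_q^{(0)}(t/u+u/t)$, with $-1<\cos\theta<1$. Cuts on the photons act on Eq.~(\ref{bspace}) as at Born level. It is enough to compute $W$ for an incoming gluon $p_1$ and quark $p_2$. The other cases follow from charge conjugation and the exchange of the beams.

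We first identify the momentum regions. A central parton with transverse momentum $K\gg q_T$ must be balanced by other radiation, which costs a factor $q_T^2/K^2$. The cost is only $q_T/K$ if two partons are collinear to the two photons. This requires a second soft quark, and it is suppressed with respect to the linear term by $K/M\lesssim\max(\Em/M,\lambda/R)$. Real radiation is therefore either soft, with all components of order $\lambda M$, or collinear to a beam. The off-shell modes are hard, with virtuality $M^2$, or hard-collinear, with virtuality $\lambda M^2$. The latter arise when soft momentum flows through one of the four energetic lines.

At lowest power a soft quark couples to an energetic line through a single interaction. It converts a quark into a gauge boson, or vice versa, and costs a factor $\lambda^{1/2}$ in the amplitude \cite{scet}. A hard vertex with an explicit soft quark, an extra energetic field or a transverse derivative costs at least a further $\lambda^{1/2}$. The leading amplitude thus consists of one conversion, on a line $l$, and an ordinary infrared-subtracted $2\to2$ amplitude $C_l$:
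\begin{equation}
C_1:\ \bar qq\to\gamma\gamma,\qquad C_2:\ gg\to\gamma\gamma,\qquad
C_3:\ gq\to q(p_3)\,\gamma(p_4),
\end{equation}
while $C_4$ is $C_3$ with $3\leftrightarrow4$. Its square is the whole of $d\sigma^{\rm(s.q.)}$.

Soft gluons couple eikonally and are replaced by Wilson lines. The hard-collinear modes are then confined to the line $l$. Integrating them out multiplies its propagator by a radiative jet function $J_l(p^2)=1+{\cal O}(\as)$, where $p^2$ is the virtuality of the line. We have $J_1=J_g$ \cite{jg} and $J_3=J_4=J_\gamma$ \cite{jgamma}. This step involves only the scale $\lambda^{1/2}M$, so operators with additional beam-collinear fields are again suppressed by $\lambda^{1/2}$. We define $\tilde J_l$ by
\begin{equation}
\f{J_l(p^2)}{p^2+i0}=-i\int_0^\infty d\tau\,e^{i\tau p^2}\tilde J_l(\tau).
\end{equation}
The soft operators conjugate to $\tilde J_1$ and $\tilde J_3$ are
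\begin{align}
O_1^c(\tau)&=\bar q(z)\,\slashed p_1\,T^a\,Y_1^{ac}(z)\,[z,0]\,Y_2(0), & z&=-2\tau p_1,\nn\\
O_3^c(\tau)&=\bar q(z)\,\slashed p_3\,[z,0]\,T^a\,Y_1^{ac}(0)\,Y_2(0), & z&=2\tau p_3,
\end{align}
and similarly for $l=2,4$. Here $Y_1$ and $Y_2$ are incoming adjoint and fundamental Wilson lines. The finite segment $[z,0]$ is the path of the off-shell quark. Suppressing spin and colour indices, the cross section in $b$ space is
\begin{equation}
\label{fact}
d\sigma^{\rm(s.q.)}_{gq}(b)=\sum_{l,m=1}^4C_l(\mu)\,C_m^*(\mu)\int_0^\infty\! d\tau\,d\tau'\,
\tilde J_l(\tau,\mu)\,\tilde J_m^*(\tau',\mu)\,{\cal S}_{lm}(\tau,\tau',b;\mu).
\end{equation}
The low-energy matrix element ${\cal S}_{lm}$ is the cut hadronic matrix element of $O_l(\tau)$ and $O_m^\dagger(\tau')$, each multiplied by the collinear gluon and quark fields with momentum fractions $x_1$ and $x_2$. The sum over final states is weighted with the isolation constraint and with $J_0(b|{\bf k}_{T,X}|)$. The isolation therefore enters only in ${\cal S}_{lm}$.

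Convolutions like those in Eq.~(\ref{fact}) often diverge at their endpoints, which obstructs the resummation. We now show that this does not happen here. The limit in which the quark, of momentum $k$, is collinear to a photon is cut off by the isolation. The other endpoint is reached when its rapidity $y$ is large. We take $y\to+\infty$, along the gluon; the opposite beam is treated in the same way. Up to ${\cal O}(R^2)$ the cones can be ignored. The amplitude for the line $l$ scales as $s_{lk}^{-1/2}$, times logarithms at higher orders. Hence the terms with $l,m\neq1$ fall as $e^{-y}$, and two cases remain.

The term $l=m=1$ grows as $e^y$. It involves no direction other than the beams, so boost invariance makes it exactly $e^y$ times a polynomial in $y$ at each order. Its integral is scaleless. This term is the soft limit of the collinear splitting $g\to q\bar q$, which is already contained in $d\sigma^{\rm(res.)}$, and it must be dropped. The same happens in the Drell--Yan process, which has no linear correction \cite{emstvz}.

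The interference of $l=1$ with $m\ne1$ tends to a constant, times logarithms. In this limit $\tau'\sim1/s_{mk}\to0$ and the segment in $O_m$ shrinks to a point. The leading matrix element then involves only the beam directions, and it is covariant under rotations around the beam axis. The operator $O_1$ contains the component $\bar q\slashed p_1$ of the quark field, while the dominant component in $O_m$ is $\bar q\slashed p_2$. At fixed helicity these differ by one unit of angular momentum along the beam, and the polarization of the collinear gluon can change this only by two units. The leading term is thus an odd harmonic in the azimuth of ${\bf b}$, and the azimuthal average removes it. The remainder falls as $e^{-y}$. The same average removes the ${\cal O}(\lambda)$ corrections to the collinear sectors, with which this endpoint would otherwise mix. Equation~(\ref{fact}) is therefore finite and independent of $\mu$ on its own.

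To resum the logarithms we set $\mu=\mu_b$ and evolve $C_l$ and $J_l$ down to this scale. We need the integrals
\begin{equation}
\omega(\mu,\mu')=\int_\mu^{\mu'}\f{d\nu}\nu\,\gamma_c(\nu),\qquad
\Sigma(\mu,\mu')=\int_\mu^{\mu'}\f{d\nu}\nu\,\gamma_c(\nu)\ln\f{\mu'^2}{\nu^2},
\end{equation}
of the cusp anomalous dimension
\begin{equation}
\gamma_c=\f\as\pi\left\{1+\f{\as}{2\pi}\left[C_A\Big(\f{67}{18}-\f{\pi^2}6\Big)-\f59n_f\right]\right\},
\end{equation}
with the two-loop running coupling. A subscript $h$ denotes the arguments $(\mu_b,M)$. A subscript $j$ denotes $(\mu_b,\mu_j)$, with $\mu_j^2=M\mu_b$.

The hard amplitudes have at most three coloured legs, so their evolution is multiplicative and independent of helicity \cite{ir}:
\begin{align}
\f{d\ln C_1}{d\ln\mu}&=\gamma_c\,C_F\ln\f{-s-i0}{\mu^2}-\f{3\as}{2\pi}C_F,\\
\f{d\ln(C_3/g_s)}{d\ln\mu}&=\gamma_c\left[\f{C_A}2\ln\f{-s-i0}{\mu^2}+\f{C_A}2\ln\f t{\mu^2}
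+\Big(C_F-\f{C_A}2\Big)\ln\f u{\mu^2}\right]-\f{3\as}{2\pi}C_F .\nn
\end{align}
In the second line the collinear anomalous dimension of the gluon has cancelled against the running of $g_s(\mu)$. The evolution from $M$ to $\mu_b$ multiplies the Born amplitudes by
\begin{align}
\label{U}
U_1&=\exp\Big\{-C_F\Sigma_h+C_F\Big(\f32+i\pi\Big)\omega_h\Big\},\\
U_3&=\exp\Big\{-\Big(C_F+\f{C_A}2\Big)\Sigma_h
+\Big[C_F\Big(\f32-\ln\f us\Big)+\f{C_A}2\Big(\ln\f ut+i\pi\Big)\Big]\omega_h\Big\},\nn
\end{align}
and $U_4$ is $U_3$ with $t\leftrightarrow u$. The amplitude $C_2$, and the helicity amplitudes that vanish at tree level, carry an extra factor of $\as$ and first contribute at NNLL.

With the coupling $g_s(\mu)$ or $ee_q$ factored out, the jet functions are \cite{jgamma,jg}
\begin{equation}
J(p^2,\mu)=1+\f{\as}{4\pi}\,c\left[\ln^2\f{-p^2-i0}{\mu^2}-1-\f{\pi^2}6\right]+{\cal O}(\as^2).
\end{equation}
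To NLL accuracy they obey
\begin{align}
\label{jrg}
\f{dJ(p^2)}{d\ln\mu}&=-c\,\gamma_c\ln\f{-p^2-i0}{\mu^2}\,J(p^2)\nn\\
&\quad-c'\gamma_c\int_0^\infty dx\left[\f{\theta(1-x)}{1-x}+\f{\theta(x-1)}{x(x-1)}\right]\big[J(xp^2)-J(p^2)\big].
\end{align}
For $J_\gamma$ we have $c=c'=C_F$, and for $J_g$ we have $c=C_F-C_A$ and $c'=C_F-C_A/2$. On $(p^2)^\eta$ the integral has the eigenvalue $-\psi(1+\eta)-\psi(1-\eta)-2\gamma_E$. The solution with $J=1$ at the scale $\mu'$ is therefore \cite{jgamma,jg}
\begin{gather}
\label{jsol}
J(p^2;\mu,\mu')=e^{c\,\Sigma(\mu,\mu')}\left(\f{-p^2-i0}{\mu'^2}\right)^{c\,\omega(\mu,\mu')}
G\big(c\,\omega(\mu,\mu')\big)^{c'/c},\\
G(x)=e^{-2\gamma_Ex}\,\f{\Gamma(1-x)}{\Gamma(1+x)} .\nn
\end{gather}

We next consider ${\cal S}_{lm}$ at $\mu=\mu_b$, for a quark at a wide angle from the photons. Apart from the evolution of the parton densities, its only large logarithms are rapidity logarithms, at most one per loop. In the absence of Glauber exchanges, ${\cal S}_{lm}$ is the product of a soft function and the ordinary transverse-momentum dependent gluon and quark distributions. The product does not depend on the rapidity cutoff, so the Collins--Soper equations of these distributions \cite{css} fix the rapidity logarithms. With $L=\ln(M^2b^2/b_0^2)$ they give the factor
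\begin{equation}
\exp\left\{-L\left[(C_A+C_F)\f{\as}{2\pi}\ln\f{\mu^2}{\mu_b^2}+{\cal O}(\as^2)\right]\right\},
\end{equation}
which equals one at NLL for $\mu=\mu_b$. Since the final state is coloured, Glauber exchanges with the spectators can spoil the product form \cite{glauber}. They cannot change the $\mu$ dependence of ${\cal S}_{lm}$, which is fixed by $C_l$ and $J_l$. Moreover, a Glauber loop gives a factor $i\pi\as$ and no rapidity logarithm. Such terms are at most of relative order $\as(\as L)^k$, which is beyond NLL. We can thus use the tree-level ${\cal S}_{lm}$, with unpolarized parton densities at the scale $\mu_b$.

At tree level the $\tau$ integrals set the virtuality of each line to its kinematic value. The resummation then multiplies the emission from the line $l$ by
\begin{equation}
\label{F}
F_1=U_1\,J_g(-s_{1k};\mu_b,\mu_j),\qquad F_{3,4}=U_{3,4}\,J_\gamma(s_{3k,4k};\mu_b,\mu_j).
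\end{equation}
The separate emissions can be read from the helicity amplitudes for $gq\to\gamma\gamma q$ \cite{mp}. Let $(j,l,m)$ be a permutation of the bosons $(1,3,4)$, where $j$ has helicity opposite to the other two when all are outgoing. The amplitudes that are singular as $k\to0$ are proportional to
\begin{equation}
\label{mhv}
{\cal A}_{lm}=\f{\spa{2j}^3\spa{kj}\spa{2k}}{\prod_{i=1,3,4}\spa{2i}\spa{ki}}
=\f{\spa{2j}^2}{\spa{2l}\spa{2m}\spa{lm}}\left(\f{\spa{2l}}{\spa{kl}}-\f{\spa{2m}}{\spa{km}}\right)
\end{equation}
and to their parity conjugates. The second form follows from the Schouten identity. The squared amplitude, averaged over spins and colours, is $(2e^4e_q^4g_s^2/N_c)\sum_{l<m}|{\cal A}_{lm}|^2$.

The pole $1/\spa{kl}$ is the emission from the line $l$, and we multiply it by $F_l$. The terms proportional to ${\rm Im}(F_lF_m^*)$ cancel between parity conjugates, so that
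\begin{align}
|{\cal A}_{lm}|^2\to\f{s_{2j}^2}{s_{2l}s_{2m}s_{lm}}\bigg[&|F_l|^2\f{s_{2l}}{s_{lk}}+|F_m|^2\f{s_{2m}}{s_{mk}}\nn\\
&-{\rm Re}(F_lF_m^*)\Big(\f{s_{2l}}{s_{lk}}+\f{s_{2m}}{s_{mk}}-\f{s_{2k}s_{lm}}{s_{lk}s_{mk}}\Big)\bigg].
\end{align}
In the Born centre-of-mass frame the quark has transverse momentum $k_T$, rapidity $y$ and azimuth $\phi$ measured from $p_3$. Then $s_{1k,2k}=Mk_Te^{\mp y}$ and $s_{3k,4k}=p_Tk_Tr_{3,4}^2$, with $r_{3,4}^2=2[\cosh(y\mp y_*)\mp\cos\phi]$. Including the phase space $k_Tdk_T\,dy\,d\phi/(16\pi^3)$, we obtain
\begin{equation}
\label{Wint}
W(b)=\f{\as(\mu_b)}{4\pi^2M}\int_0^\infty dk_T\,J_0(bk_T)\int dy\,d\phi\;\Theta_{\rm iso}
{\sum_{l\le m}}'\,w_{lm}\,{\rm Re}(F_lF_m^*).
\end{equation}
Here $\Theta_{\rm iso}$ is the isolation constraint, the prime omits $l=m=1$, and
\begin{gather}
w_{33}=\Big(\f ts+\f st\Big)\f{M}{p_T\,r_3^2},\qquad
w_{13}=-2e^{-y_*}\,\f{1-e^{y-y_*}\cos\phi}{r_3^2},\nn\\
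w_{34}=16\cosh^2y_*\,\f{\sinh y-\sinh y_*\cos\phi}{r_3^2\,r_4^2}.
\label{w}
\end{gather}
The weights $w_{44}$ and $w_{14}$ follow from $y_*\to-y_*$, $\phi\to\pi-\phi$.

Equation~(\ref{Wint}) must be improved when the quark is at a distance $r\ll1$ from a photon, say $p_3$. Only $w_{33}$ is logarithmically enhanced there. The soft modes split into wide-angle modes, which see an infinite Wilson line along $p_3$, and collinear-soft modes with energy $1/b$ and angle $r$, which contain the quark. This is ordinary final-state collinear factorization. The cross section for $gq\to q\gamma$ at impact parameter $b$ multiplies a perturbative $q\to\gamma$ fragmentation function $D$, restricted by the isolation. The first factor is evaluated at $\mu_b$ and gives $|U_3|^2$, as before.

If the partons collinear to the photon have transverse energy $K=(1-z)p_T$, their Fourier weight is $e^{iKb\cos\phi_b}$, where $\phi_b$ is the azimuth of ${\bf b}$. This is the Mellin weight $z^N$ at large $N=-ip_Tb\cos\phi_b+0$. The contribution to $D$ from each interval of $\ln r$ therefore obeys the large-$N$ evolution equation
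\begin{equation}
\label{dglap}
\f{d\ln D}{d\ln\mu}=-2C_F\gamma_c\ln(e^{\gamma_E}N)+\f{3\as}{2\pi}C_F .
\end{equation}
The isolation does not modify this equation. Indeed, a quark with $k_T\sim\mu_b$ must lie at $r\gtrsim r_b$, where
\begin{equation}
r_b=\sup\{r\le R:\ E(r)\le\mu_b\}.
\end{equation}
At parametrically larger distances $E\gg\mu_b$, and gluons with transverse momentum of order $\mu_b$ are unconstrained.

The collinear-soft matrix element has no large logarithms at the scale $r\mu_b$, and the jet function has none at $r\mu_j$. The kernel in Eq.~(\ref{jrg}) couples very different virtualities only through power-suppressed tails, so these scales can be chosen inside the $r$ integral. The region $r\ll r_b$ is suppressed by a power of $r/r_b$, and we use $\vartheta=\max(r,r_b)$ in place of $r$ in the scales. Solving Eq.~(\ref{dglap}) from $\vartheta\mu_b$ to $\mu_b$ and averaging over $\phi_b$, we find that at small angles
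\begin{equation}
\label{coll}
|F_3|^2J_0(bk_T)\to|U_3|^2\,\big|J_\gamma(p_Tk_Tr^2;\vartheta\mu_b,\vartheta\mu_j)\big|^2\,
\f{e^{3\rho/4}}{(e^{\gamma_E}p_Tb)^{\rho}}\,{\cal J}_\rho(bk_T),
\end{equation}
where
\begin{equation}
\rho=2C_F\,\omega(\vartheta\mu_b,\mu_b),\qquad
{\cal J}_\rho(x)=\int_0^{2\pi}\f{d\phi_b}{2\pi}\,(-i\cos\phi_b+0)^{-\rho}\,e^{ix\cos\phi_b}.
\end{equation}
At $\vartheta=1$ the two sides of Eq.~(\ref{coll}) coincide. All singularities at $\cos\phi_b=0$ come from radiation along $p_3$, which has $K>0$, so they carry the same $i0$. The $\phi_b$ integral is not pinched and produces no further large logarithms.

As a consistency test, let the intermediate scale $\vartheta\mu_b$ be replaced by a general $\mu_c$. By Eqs.~(\ref{jrg}) and (\ref{dglap}), the logarithmic derivative of the result with respect to $\mu_c$ is $2C_F\gamma_c\ln(N\mu_c^2/s_{3k})+{\cal O}(\as)$. This is free of large logarithms precisely for $\mu_c\sim r\mu_b$.

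Finally, the finite component in Eq.~(\ref{split}) is obtained by subtracting both resummed terms at fixed order (f.o.):
\begin{equation}
\label{match}
d\sigma^{\rm(fin.)}=\big[d\sigma-d\sigma^{\rm(res.)}-d\sigma^{\rm(s.q.)}\big]_{\rm f.o.} .
\end{equation}
An existing matched prediction is thus improved by adding $d\sigma^{\rm(s.q.)}-[d\sigma^{\rm(s.q.)}]_{\rm f.o.}$. This difference should be switched off outside the region (\ref{region}), for instance with the transition function of Ref.~\cite{bn}.

\section{Analytic results for the diphoton spectrum}
\label{sec:results}

Almost all the integrals in Eqs.~(\ref{Wint}) and (\ref{coll}) can be done in closed form. We define
\begin{equation}
\eta=C_F\,\omega_j,\qquad\eta_g=(C_F-C_A)\,\omega_j,\qquad\delta=\eta-\eta_g=C_A\,\omega_j .
\end{equation}
For $\delta<1$ the NLL soft-quark contribution to Eq.~(\ref{bspace}) is
\begin{equation}
\label{main}
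\boxed{W(b)=\f{\as(\mu_b)}{4\pi\,p_Tb}\left\{\Big(\f ts+\f st\Big)|U_3|^2\,(D_{\rm w}+D_{\rm c})
-\f{4t}s\,|U_1U_3|\,X+(t\leftrightarrow u)\right\}}
\end{equation}
with $U_1$ and $U_3$ given in Eq.~(\ref{U}). The wide-angle, collinear and interference terms are
\begin{align}
D_{\rm w}&=e^{2C_F\Sigma_j}\,G(\eta)^2\Big(\f{e^{\gamma_E}p_T}M\Big)^{2\eta}\f1{2\eta}
\left[16^\eta\,\f{\Gamma(1+\eta)}{\Gamma(1-\eta)}-\f{\Gamma(\f12+\eta)}{\Gamma(\f12-\eta)}\right],
\label{Dw}\\
D_{\rm c}&=b\int_0^1\f{dr^2}{r^2}\,\f{e^{3\rho/4}}{(e^{\gamma_E}p_Tb)^\rho}
\int_0^{E(r)}\!dk_T\,\big|J_\gamma(p_Tk_Tr^2;\vartheta\mu_b,\vartheta\mu_j)\big|^2{\cal J}_\rho(bk_T),
\label{Dc}\\
X&=e^{(2C_F-C_A)\Sigma_j-\gamma_E\delta}\,G(\eta_g)^{1/(N_c^2+1)}
\Big(\f tu\Big)^{\eta_g/2}\Big(\f{p_T}M\Big)^\eta\nn\\
&\quad\times\f{\Gamma\big(\f{1-\delta}2\big)}{2\,\Gamma\big(\f{3+\delta}2\big)}\,
\cos\Big\{\pi\Big[\Big(C_F-\f{C_A}2\Big)\omega_h+\eta\Big]\Big\}.
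\label{X}
\end{align}
Only $D_{\rm c}$ depends on the isolation. When $\as$ times any of the large logarithms is counted as of order one, the neglected higher-order terms are of relative order $\as$.

To derive these expressions we need two integrals. The first, understood as the Fourier transform of a distribution, is
\begin{equation}
\label{kint}
\int_0^\infty dx\,x^a{\cal J}_\rho(x)=
\f{\sqrt\pi\;\Gamma(1+a)}{\Gamma\big(1+\f{a+\rho}2\big)\,\Gamma\big(\f{1-a-\rho}2\big)} .
\end{equation}
For $\rho=0$ it equals $2^a\,\Gamma(\f{1+a}2)/\Gamma(\f{1-a}2)$. It gives all the $k_T$ integrals outside the cones, including the part $r>R$ of Eq.~(\ref{Dc}). The second is the complex Beta function, for $m=0,1$,
\begin{equation}
\label{beta}
\int d^2\zeta\,|\zeta|^{2\alpha-2}|1-\zeta|^{2\beta-2}(1-\zeta)^m
=\f{\pi\,\Gamma(\alpha)\,\Gamma(\beta+m)\,\Gamma(1-\alpha-\beta)}{\Gamma(1-\alpha)\,\Gamma(1-\beta)\,\Gamma(\alpha+\beta+m)} .
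\end{equation}
We set $\zeta=e^{y-y_*+i\phi}$, so that $dy\,d\phi=d^2\zeta/|\zeta|^2$ and $r_3^2=|1-\zeta|^2/|\zeta|$.

In the interference terms the isolation is an ${\cal O}(R^2)$ effect, because their $1/r$ singularity is odd around the photon direction. The term $w_{34}$ then integrates to zero. Under $(y,\phi)\to(-y,\pi-\phi)$ the distances $r_3$ and $r_4$ are exchanged, so $w_{34}$ is odd, while $F_3F_4^*\propto(r_3^2r_4^2)^\eta$ is even.

The remaining interference has the weight $w_{13}=-2e^{-y_*}|\zeta|\,{\rm Re}\,(1-\zeta)^{-1}$. It multiplies
\begin{equation}
F_1F_3^*\propto(k_T/\mu_b)^{\eta+\eta_g}\,e^{-\eta_gy}\,(p_Tr_3^2/M)^\eta .
\end{equation}
We use Eq.~(\ref{kint}) with $a=\eta+\eta_g$ and $\rho=0$, and Eq.~(\ref{beta}) with $\alpha=(1-a)/2$, $\beta=\eta$ and $m=1$. When $\phi$ is integrated first the integral converges for $\delta<1$, as expected from the endpoint analysis. The Gamma functions of $a$ cancel between the two integrals, and those of $\eta$ cancel against $G(\eta)$. This gives Eq.~(\ref{X}), where the cosine is the relative phase of $F_1$ and $F_3$.

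In the term $w_{33}$ we subtract and add back the small-angle approximation of the integrand in the disc $r<1$. The difference has no small-angle enhancement, so the wide-angle scales apply to it and the isolation is again an ${\cal O}(R^2)$ effect. Its angular integral is Eq.~(\ref{beta}) with $\alpha=\f12-\eta$, $\beta=2\eta$ and $m=0$, minus $\pi/(2\eta)$. It converges because $\eta<\delta/2$. Equation~(\ref{kint}) with $a=2\eta$ and the duplication formula then give Eq.~(\ref{Dw}). The disc, with the replacement (\ref{coll}), gives Eq.~(\ref{Dc}). This completes the derivation of Eq.~(\ref{main}).

Our first check is the expansion to ${\cal O}(\as)$. At this order $U_l=X=1$ and $D_{\rm w}=\ln16$, and the Bessel transform can be inverted:
\begin{equation}
\label{LO}
2q_T\int_0^\infty db\,\f b2J_0(bq_T)\,W(b)
=\f{\as}{4\pi p_T}\left[\Big(1+\f{M^2}{p_T^2}\Big)\ln\f{16}{r_{\min}^2}-4\right].
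\end{equation}
Here $r_{\min}$ is the smallest distance at which $E(r)\ge q_T$. For the smooth cone and $q_T<\Em$ we have $r_{\min}^2=R^2(q_T/\Em)^{1/n}$, and we recover the linear term with the logarithm of $q_T/\Em$ found in Ref.~\cite{bn}. Its coefficient is the Born cross section for $gq\to q\gamma$ times $\alpha e_q^2/(2\pi p_T)$, as collinear factorization requires.

Our second check is a one-loop test of the factorization formula. We compute the soft amplitude directly and verify that the three factors reproduce the infrared poles of the full $gq\to\gamma\gamma q$ amplitude. In Feynman gauge, the only soft diagram that is not scaleless is the exchange of a gluon between the quark and an incoming line $i\neq l$. The other diagrams depend on $k$ only through $p_l\cdot k$, from which no scale invariant under $p_l\to\kappa p_l$ can be formed. With all momenta outgoing and $\hat s_{ij}=2p_i\cdot p_j+i0$, the tree-level factor $\bar u(k)\slashed p_l$ receives the correction
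\begin{equation}
-ig_s^2\,{\bf T}_i\!\cdot\!{\bf T}_k\int\f{d^{4-2\epsilon}\ell}{(2\pi)^{4-2\epsilon}}\;
\f{2\hat s_{lk}\;\bar u(k)\,\slashed p_i(\slashed k+\slashed\ell)\,\slashed p_l}
{\ell^2\,(\ell+k)^2\,(-2p_i\cdot\ell)\,\big(2p_l\cdot(\ell+k)\big)} .
\end{equation}
Removing any denominator gives a scaleless integral. The tensor reduction therefore replaces $\ell$ by $-k/2$, plus terms along $p_i$ and $p_l$ that drop out of the numerator. The remaining scalar integral is that of the one-loop soft-gluon current \cite{cg}:
\begin{equation}
\f{i}{(4\pi)^{2-\epsilon}\,\hat s_{ik}\hat s_{lk}}\,\f2{\epsilon^2}\,
\f{\Gamma^2(1+\epsilon)\Gamma^3(1-\epsilon)}{\Gamma(1-2\epsilon)}\,Q_{il}^{-2\epsilon},\qquad
Q_{il}^2=\f{(-\hat s_{ik})(-\hat s_{lk})}{-\hat s_{il}} .
\end{equation}
Define $d(x)=(\as/4\pi)(2/\epsilon^2)(\mu^2/x)^\epsilon$. Up to a constant, the relative soft correction is $\sum_{i\ne l}{\bf T}_i\!\cdot\!{\bf T}_k\,d(Q_{il}^2)$. Its scale is $|Q_{il}|\sim k_T$ at wide angles and $|Q_{i3}|\simeq k_Tr$ near the photon. These are the scales used in Sect.~\ref{sec:theory}.

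The bare jet function contributes $c\,d(-p^2)$ and has no other pole \cite{jgamma,jg}. The hard poles are given by the general formula of Ref.~\cite{ir}. With $C'=C_F-C_A/2$, the sums of the hard, jet and soft terms for $l=1$ and $l=3$ are
\begin{align}
P_1&=-C_F\,d(-s)+(C_F-C_A)\,d(s_{1k})-C'd\Big(\f{s_{1k}s_{2k}}{-s}\Big),\nn\\
P_3&=-\f{C_A}2\big[d(-s)+d(t)\big]-C'd(u)+C_F\,d(-s_{3k})\nn\\
&\quad-\f{C_A}2\,d\Big(\f{-s_{3k}s_{1k}}t\Big)-C'd\Big(\f{-s_{3k}s_{2k}}u\Big).
\end{align}
Since $d(xy/z)=d(x)+d(y)-d(z)+{\cal O}(\epsilon^0)$, we find
\begin{equation}
P_1=P_3=-\f{C_A}2\big[d(-s)+d(s_{1k})\big]-C'd(s_{2k})+{\cal O}(\epsilon^0).
\end{equation}
These are the dipole poles of the five-point amplitude, including their imaginary parts. The hard-collinear single poles also agree. The hard amplitude supplies those of the two quarks, and the gluon pole comes from $C_3$ or from the renormalization of the coupling in front of $J_g$.

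Our third check concerns the double logarithms at all orders. At fixed coupling $\Sigma_h=4\Sigma_j=\as L^2/(4\pi)$. The terms of Eq.~(\ref{main}) then carry Sudakov factors $\exp(-\as CL^2/2\pi)$, with
\begin{equation}
\label{casimir}
C_{\rm diag}=\f{C_A}2+\f{3C_F}4=\f52,\qquad C_{\rm int}=\f{3C_A}8+\f{3C_F}4=\f{17}8
\end{equation}
for the diagonal and interference terms. At leading power one has instead $C=C_F=4/3$.

The same values follow from colour coherence, without any evolution equation. Vetoing gluons with transverse momentum above $1/b$ in one beam hemisphere contributes half the Casimir of the beam parton to $C$. For $l=3$ this gives $(C_A+C_F)/2$. In addition, the off-shell quark lives for a time $b$ and radiates only gluons with shorter formation time. These fill half of its double-logarithmic phase space and add $C_F/4$, which gives $C_{\rm diag}$. For $l=1$ the same condition divides the gluon hemisphere into two equal parts, with charges $C_F$ and $C_A$. This gives $C_A/4+3C_F/4$, whose mean with $C_{\rm diag}$ is $C_{\rm int}$.

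We now discuss the consequences of Eq.~(\ref{main}). The resummation weakens the dependence on the isolation. At fixed coupling and to double-logarithmic accuracy, the integrand of $D_{\rm c}$ contains the factor $r^{4\eta}$, with $\eta=\as C_FL/(4\pi)$. The collinear logarithm of Eq.~(\ref{LO}) is therefore replaced as follows:
\begin{equation}
\ln\f1{r_b^2}\ \to\ \f{1-r_b^{4\eta}}{2\eta} .
\end{equation}

The resummation also changes the limit $q_T\to0$. At fixed order $W$ falls only as $(\ln b)/b$, and Eq.~(\ref{LO}) diverges. After resummation, the contribution to $d\sigma/dq_T^2$ at $q_T=0$ is governed, in the approximation of Ref.~\cite{pp}, by
\begin{equation}
\int_0^\infty db\;e^{-\as CL^2/2\pi}=\f{b_0}M\,\f{\pi}{\sqrt{2\as C}}\;e^{\pi/(8\as C)} .
\end{equation}
This is finite, so $d\sigma^{\rm(s.q.)}/dq_T$ vanishes linearly. The integral is dominated by $L=\pi/(2\as C)$, where $\delta=C_A/(8C)\le3/17$, well inside the domain $\delta<1$. The leading-power intercept grows faster, as $e^{\pi/(2\as C_F)}$ \cite{pp}. The soft-quark term thus remains a correction as $q_T\to0$, whereas with fixed-order matching it dominates.

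With a running coupling, a prescription at large $b$ is needed, as at leading power. One can freeze the scales in $\omega$, $\Sigma$, $\as$ and the parton densities, keeping $\delta<1$, and multiply by a Gaussian non-perturbative factor as in Ref.~\cite{ccf}. The collinear scale $\vartheta\mu_b$ reaches the non-perturbative region before $\mu_b$ does, and it must be frozen too. The function $W$ then falls faster than any power, and $d\sigma^{\rm(s.q.)}/dq_T^2$ is a smooth function of $q_T^2$.

In particular, the step of hybrid isolation at $q_T=\Em$ is smoothed. At fixed order this step corresponds to a tail $J_1(b\Em)/b$ of $W$, which Eq.~(\ref{main}) multiplies by the Sudakov factor. We do not resum the logarithms of $b\Em$ in the coefficient of this oscillating tail. The shape in a narrow window $|q_T-\Em|\ll\Em$ is therefore NLL accurate only when the Sudakov factor suppresses the region $b\gg1/\Em$.

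At ${\cal O}(\as)$, the $qg$ part of the new finite component (\ref{match}) is smaller than Eq.~(\ref{LO}) by a factor of order $r_{\min}^2$ or $\lambda$, and it vanishes as $q_T\to0$. Three kinds of enhanced power corrections remain at fixed order. They are the ${\cal O}(R^2)$ isolation effects of soft gluons \cite{et}, the NNLL corrections to Eq.~(\ref{main}), and possible linear terms with no net soft quark, which start at ${\cal O}(\as^2)$ in the $q\bar q$ channel. For $q_T\gg\Em$ there are also non-global logarithms of $q_T/\Em$ \cite{bfx}, which we have not resummed. Pure fixed-cone isolation would require, in addition, the non-perturbative fragmentation function near $z=1$.

\section{Summary}
\label{sec:summary}

We have extended the transverse-momentum resummation for diphoton production beyond leading power. The linear correction from soft-quark emission in the $qg$ channel factorizes into $2\to2$ hard amplitudes, radiative jet functions and a low-energy matrix element that contains the isolation. After azimuthal integration the convolutions have no endpoint divergences, and the logarithms can be resummed with known anomalous dimensions.

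The NLL result, Eq.~(\ref{main}), holds for narrow smooth or hybrid cones and $q_T\lesssim\Em\ll M$. It agrees with the known ${\cal O}(\as)$ logarithm, and the factorization behind it reproduces the one-loop infrared poles of the full amplitude. Its double logarithms agree with an independent coherence argument. The resummed contribution vanishes as $q_T\to0$ and is smooth across the isolation energy. It can be combined with the NNLL, N$^3$LL and N$^3$LL$'$ predictions of Refs.~\cite{ccf,bn,neumann} through Eq.~(\ref{match}). Its numerical impact on the comparison with LHC data remains to be evaluated.

\begin{thebibliography}{99}
\bibitem{diphox} T.~Binoth, J.~P.~Guillet, E.~Pilon and M.~Werlen, hep-ph/9911340.
\bibitem{nnlo} S.~Catani, L.~Cieri, D.~de~Florian, G.~Ferrera and M.~Grazzini, arXiv:1110.2375 and arXiv:1802.02095; J.~M.~Campbell, R.~K.~Ellis, Y.~Li and C.~Williams, arXiv:1603.02663.
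\bibitem{n3lo} M.~Czakon, F.~Eschment, T.~Generet and R.~Poncelet, arXiv:2604.12613.
\bibitem{aaj} H.~A.~Chawdhry, M.~Czakon, A.~Mitov and R.~Poncelet, arXiv:2105.06940.
\bibitem{fixedcone} T.~Gehrmann, M.~H\"ofer, A.~Huss and G.~Stagnitto, arXiv:2612.37336.
\bibitem{css} J.~C.~Collins, D.~E.~Soper and G.~Sterman, Nucl.\ Phys.\ B 250 (1985) 199; G.~Bozzi, S.~Catani, D.~de~Florian and M.~Grazzini, hep-ph/0508068.
\bibitem{resbos} C.~Bal\'azs, E.~L.~Berger, P.~M.~Nadolsky and C.-P.~Yuan, arXiv:0704.0001.
\bibitem{ccf} L.~Cieri, F.~Coradeschi and D.~de~Florian, arXiv:1505.03162.
\bibitem{bn} T.~Becher and T.~Neumann, arXiv:2009.11437.
\bibitem{neumann} T.~Neumann, arXiv:2107.12478.
\bibitem{et} M.~A.~Ebert and F.~J.~Tackmann, arXiv:1911.08486.
\bibitem{cnv} J.~Campbell, T.~Neumann and G.~Vita, arXiv:2408.05265.
\bibitem{recoil} S.~Catani, D.~de~Florian, G.~Ferrera and M.~Grazzini, arXiv:1507.06937; M.~A.~Ebert, J.~K.~L.~Michel, I.~W.~Stewart and F.~J.~Tackmann, arXiv:2006.11382.
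\bibitem{gghw} T.~Gehrmann, N.~Glover, A.~Huss and J.~Whitehead, arXiv:2009.11310.
\bibitem{scet} C.~W.~Bauer, D.~Pirjol and I.~W.~Stewart, hep-ph/0109045; M.~Beneke, A.~P.~Chapovsky, M.~Diehl and T.~Feldmann, hep-ph/0206152.
\bibitem{jgamma} E.~Lunghi, D.~Pirjol and D.~Wyler, hep-ph/0210091; S.~W.~Bosch, R.~J.~Hill, B.~O.~Lange and M.~Neubert, hep-ph/0301123; Z.~L.~Liu and M.~Neubert, arXiv:2003.03393.
\bibitem{jg} Z.~L.~Liu, M.~Neubert, M.~Schnubel and X.~Wang, arXiv:2112.00018 (we use their scheme~1).
\bibitem{nlp} I.~Moult, I.~W.~Stewart, G.~Vita and H.~X.~Zhu, arXiv:1910.14038; M.~Beneke et al., arXiv:2205.04479; A.~Broggio, S.~Jaskiewicz and L.~Vernazza, arXiv:2306.06037.
\bibitem{vb} M.~van~Beekveld, W.~Beenakker, E.~Laenen and C.~D.~White, arXiv:1905.08741.
\bibitem{bfx} T.~Becher, S.~Favrod and X.~Xu, arXiv:2208.01554.
\bibitem{csw} Y.-T.~Chien, D.~Y.~Shao and B.~Wu, arXiv:1905.01335.
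\bibitem{iso} S.~Frixione, hep-ph/9801442; F.~Siegert, arXiv:1611.07226.
\bibitem{emstvz} M.~A.~Ebert, I.~Moult, I.~W.~Stewart, F.~J.~Tackmann, G.~Vita and H.~X.~Zhu, arXiv:1812.08189.
\bibitem{ir} S.~Catani, hep-ph/9802439; T.~Becher and M.~Neubert, arXiv:0903.1126.
\bibitem{glauber} S.~Catani, D.~de~Florian and G.~Rodrigo, arXiv:1112.4405; I.~Z.~Rothstein and I.~W.~Stewart, arXiv:1601.04695.
\bibitem{mp} M.~L.~Mangano and S.~J.~Parke, Phys.\ Rept.\ 200 (1991) 301.
\bibitem{cg} S.~Catani and M.~Grazzini, hep-ph/0007142.
\bibitem{pp} G.~Parisi and R.~Petronzio, Nucl.\ Phys.\ B 154 (1979) 427.
\end{thebibliography}

\end{document}
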